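\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tg}{\Theta_{\mathrm{grp}}}
\newcommand{\To}{\Theta_{\mathrm{orb}}}
\newcommand{\Tp}{\Theta_{P}}
\newcommand{\Bohr}{\operatorname{Bohr}}
\let\eps\varepsilon

\title{Lattice bounds on the Shannon capacity of fraction graphs:\\ a square-root rate, a plateau, and Bohr sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
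\maketitle

\begin{abstract}
Buys, Polak and Zuiddam (2025) proved that the Shannon capacity of the fraction graph $E_x$ satisfies $x-\Theta(E_x)\to0$, using lattices certified by $P_0$-matrices. We prove
\[
x-\Theta(E_x)\le 8\sqrt{\max\{\|x\|,1/x\}},
\]
where $\|x\|$ is the distance to the nearest integer. Just below the integers this replaces a logarithmic rate by a power. We then show that $P_0$-certified lattices give exactly $2$ on the whole interval $[2,5/2)$, so they do not in general reach the Shannon capacity. For arbitrary lattices we show that, for all but countably many $x$, the best rate is approached by single orbits of prime order and equals the optimal constant in the lower bound on the measure of Bohr sets. Whether arbitrary lattices reach the Shannon capacity remains open.
\end{abstract}

\section{Introduction}

The Shannon capacity of a graph $G$ is $\Theta(G)=\sup_n\alpha(G^{\boxtimes n})^{1/n}$ \cite{Sha56}. Lov\'asz determined it for the five-cycle \cite{Lov79}. For longer odd cycles it is unknown, and the lower bounds are still moving \cite{PS19,IRCR26,BPZ26}.

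Odd cycles belong to the family of fraction graphs, for which the problem is one of packing cubes in a torus \cite{BMR71}. Buys, Polak and Zuiddam \cite{BPZ25} proposed to attack it with lattice packings. They gave a criterion, in terms of $P_0$-matrices, for a lattice to be a packing. With it they extended Bohman's limit theorem \cite{Boh03,Boh05} from odd cycles to all fraction graphs. They asked whether lattices attain the Shannon capacity, and whether the rate that lattices attain is strictly increasing.

This paper studies how far that approach goes.
\begin{itemize}
\item \textbf{A square-root rate.} We construct lattices whose defect is optimal up to a constant factor in polynomially large dimension, for fractions slightly below an integer. This gives a power saving in the limit theorem in that range.
\item \textbf{The reach of the $P_0$ criterion.} For lattices certified by this criterion, both questions have a negative answer. We also prove a conjecture from \cite{BPZ25} that the criterion recovers a family of packings of Bohman.
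\item \textbf{Orbits and Bohr sets.} For general lattices, we reduce the questions to cyclic groups of prime order, and to an extremal problem about Bohr sets in the circle.
\end{itemize}
We do not settle the two questions for general lattices, and our bound gives nothing new for odd cycles.

\subsection{Fraction graphs and subgroups}

Let $\TT=\RR/\ZZ$, and let $\|t\|$ be the distance from $t$ to the nearest integer. For $p/q\ge2$, the \emph{fraction graph} $E_{p/q}$ has vertex set $\ZZ/p\ZZ$, with distinct vertices adjacent when their cyclic distance is less than $q$. Thus $E_{p/2}$ is the cycle $C_p$.

For real $x\ge2$, call a finite subgroup $S\le\TT^n$ \emph{$x$-independent} if every nonzero $s\in S$ has a coordinate with $\|s_i\|\ge1/x$. The \emph{subgroup Shannon capacity} $\Tg(x)$ is the supremum of $|S|^{1/n}$ over all $n$ and all such $S$. It is nondecreasing in $x$. By \cite[Section~4]{BPZ25},
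\begin{equation}\label{eq:basic}
\Tg(p/q)\le\Theta(E_{p/q})\le p/q,
\end{equation}
and $\Tg(p/q)$ is the best rate of subgroup independent sets in powers of the graphs $E_{a/b}$ with $a/b=p/q$. The limit theorem of \cite{BPZ25} says that $x-\Tg(x)\to0$. The two questions of \cite[Section~5]{BPZ25} are whether the first inequality in \eqref{eq:basic} is an equality, and whether $\Tg$ is strictly increasing, in particular at $2$.

\subsection{A square-root rate below the integers}

\begin{theorem}\label{th:construction}
Let $n\ge5$ and $m\ge n^2$ be integers, and let $m-1/n^2\le x\le m$. Then $\TT^n$ has an $x$-independent subgroup of size at least $m^n-5m^{n-1}$.
\end{theorem}

For $x<m$, the standard slicing bound says that no packing, lattice or not, has more than $x^{n-1}\lfloor x\rfloor\le m^n-m^{n-1}$ cubes. So the second term has the right order.

\begin{theorem}\label{th:rate}
For every real $x\ge2$ we have $x-\Tg(x)\le 8\sqrt{\max\{\|x\|,1/x\}}$.
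\end{theorem}

By \eqref{eq:basic}, the same bound holds for $x-\Theta(E_x)$ when $x$ is rational. For example, the proof gives $\Theta(E_{(q^2-1)/q})\ge q-8/\sqrt q$ for all $q\ge3$.

\paragraph{Comparison with earlier bounds.}
Write $x=m-\eps$. The trivial bound $\Tg(x)\ge m-1$ leaves a gap close to $1$. Polak and Schrijver proved that the gap tends to zero as $\eps\to0$ \cite[Chapter~9]{Pol19}. Their lattices, and the extensions in \cite{BPZ25}, give gaps that decay like $1/\log(1/\eps)$. The constructions that go back to \cite{BMR71,Boh03} attain a defect of order $x^{n-1}$ in dimensions $n$ that are logarithmic in $x$. To our knowledge, no earlier bound in this range decays faster than logarithmically in $m$ and $1/\eps$.

\subsection{The reach of the $P_0$ criterion}

A \emph{$P_0$-matrix} is a real matrix whose principal minors are all nonnegative. The criterion of \cite{BPZ25} takes an invertible integer matrix $B$ for which $xB^{-1}-I$ is a $P_0$-matrix, and returns an $x$-independent subgroup of size $\det B$ (Lemma~\ref{lem:criterion}). Let $\Tp(x)$ be the supremum of $(\det B)^{1/n}$ over all such $n\times n$ matrices. The family constructed in \cite{BPZ25} and the lattices of Theorem~\ref{th:construction} are all of this kind.

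\begin{theorem}\label{th:plateau}
We have $\Tp(x)=2$ for $2\le x<5/2$, and $\Tp(5/2)=\sqrt5$.
\end{theorem}

Bohman and Holzman proved that $\Theta(E_{p/q})>2$ whenever $p/q>2$ \cite{BH03} (see also \cite{Zhu24}). Hence $\Tp(x)<\Theta(E_x)$ for every rational $x\in(2,5/2)$. A positive answer to either question of \cite{BPZ25} would therefore need lattices that the criterion cannot certify.

\subsection{Orbits and Bohr sets}

Several of the best codes for small odd cycles come from a single orbit $\{t\cdot a\}$ in a power of a nearby fraction graph \cite{PS19,dBBZ24}. Let $\To(x)$ be the supremum of $|S|^{1/n}$ over $x$-independent subgroups $S\le\TT^n$ of \emph{prime} order.

For $a\in\ZZ^n$ put
\[
\Bohr(a,\delta)=\{t\in\TT:\|a_it\|<\delta\text{ for all }i\}.
\]
The pigeonhole principle shows that this set has Haar measure $\mu(\Bohr(a,\delta))\ge\delta^n$ (compare \cite[Section~4.4]{TV06}). The best constant in such a bound is $1/\beta(1/\delta)$, where
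\[
\beta(x)=\sup_{n\ge1,\ a\in\ZZ^n}\mu\bigl(\Bohr(a,1/x)\bigr)^{-1/n}.
\]

\begin{theorem}\label{th:bohr}
For $2\le x<y$ we have $\Tg(x)\le\beta(y)\le\To(y)\le\Tg(y)$. In particular, $\Tg(x)=\To(x)=\beta(x)$ for all but countably many $x$.
\end{theorem}

The barriers of \cite{CFG93,GR21} concern linear codes over one fixed prime field. Theorem~\ref{th:bohr} shows that, once the prime may grow and $x$ may increase arbitrarily little, one-dimensional linear codes do as well as all lattices.

\section{Hole weights}

For a matrix $X$ and $T\subseteq[n]$, let $X_T$ be the principal submatrix on $T$, with $\det X_\emptyset=1$. We write $\one$ for the all-ones vector and $J=\one\one^{\mathsf T}$. We will use the expansion
\begin{equation}\label{eq:expand}
\det(X+zI)=\sum_{T\subseteq[n]}z^{\,n-|T|}\det X_T .
\end{equation}

\subsection{The criterion in terms of integer matrices}

\begin{definition}
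Fix $x>0$ and $B\in\RR^{n\times n}$. For $T\subseteq[n]$, the \emph{hole weight} $w_B(T)$ is the determinant of the matrix whose $i$th row is that of $xI-B$ for $i\in T$, and that of $B$ for $i\notin T$. We call $B$ \emph{$x$-admissible} if $w_B(\emptyset)=\det B>0$ and $w_B(T)\ge0$ for all $T$.
\end{definition}

By multilinearity the weights sum to $x^n$. For admissible $B$, the numbers $w_B(T)/x^n$ thus form a probability distribution, a nonsymmetric determinantal point process (see \cite{GBDK19}). The probability of the empty set is the density of the packing. This interpretation guided the constructions, but the proofs do not need it.

\begin{lemma}\label{lem:criterion}
Let $B$ be invertible and put $X=xB^{-1}-I$.
\begin{enumerate}
\item[\upshape(i)] We have $w_B(T)=\det B\cdot\det X_T$. The matrix $B$ is $x$-admissible if and only if $X$ is a $P_0$-matrix.
\item[\upshape(ii)] If $x\ge2$ and $B$ is an $x$-admissible integer matrix, then $B^{-1}\ZZ^n/\ZZ^n$ is an $x$-independent subgroup of size $\det B$.
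\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiply the matrix defining $w_B(T)$ on the right by $B^{-1}$. The result has the rows of $X$ on $T$ and the rows of $I$ elsewhere, so its determinant is $\det X_T$. If $X$ is a $P_0$-matrix, then $\det(I+X)\ge1$ by \eqref{eq:expand}, so $\det B=x^n/\det(I+X)>0$. The equivalence follows.

(ii) This is the criterion of \cite[Section~2]{BPZ25}. It is proved there that if $X$ is a $P_0$-matrix, then every nonzero vector of $(I+X)\ZZ^n$ has a coordinate of absolute value at least $1$. So every nonzero vector of $B^{-1}\ZZ^n$ has a coordinate of absolute value at least $1/x$. Apply this to representatives in $[-1/2,1/2]^n$.
\end{proof}

Thus $\Tp(x)$ is the supremum of $(\det B)^{1/n}$ over $x$-admissible integer matrices, and $\Tp(x)\le\Tg(x)$.

\begin{lemma}\label{lem:closure}
Let $B$ be $x$-admissible.
\begin{enumerate}
\item[\upshape(i)] Every principal submatrix of $B$ is $x$-admissible. In particular $0<B_{ii}\le x$.
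\item[\upshape(ii)] For each $k$, the Schur complement $B'=(B_{ij}-B_{ik}B_{kj}/B_{kk})_{i,j\ne k}$ is $x$-admissible, and $\det B=B_{kk}\det B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $i$th rows of $B$ and $xI-B$ add up to $x$ times the $i$th unit vector. So for $T\subseteq K\subseteq[n]$, multilinearity gives
\[
x^{\,n-|K|}\,w_{B_K}(T)=\sum_{T':\ T'\cap K=T}w_B(T').
\]
The right-hand side is nonnegative, and it is positive for $T=\emptyset$.

(ii) Let $k\notin T$. In the matrix defining $w_B(T)$, use row $k$ to clear the rest of column $k$. This gives $w_B(T)=B_{kk}\,w_{B'}(T)$.
\end{proof}

\subsection{Two lemmas on principal minors}

\begin{lemma}\label{lem:path}
Let $N$ be strictly upper triangular, let $u,v\in\RR^n$, and put $X=-N+uv^{\mathsf T}$. For nonempty $T=\{t_1<\dots<t_k\}$,
\[
\det X_T=v_{t_1}\,N_{t_1t_2}N_{t_2t_3}\cdots N_{t_{k-1}t_k}\,u_{t_k}.
\]
\end{lemma}

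\begin{proof}
Since $\det(-N_T)=0$, we have $\det X_T=v_T^{\mathsf T}\operatorname{adj}(-N_T)\,u_T$. The first column and the last row of $N_T$ vanish. So the only cofactor that can be nonzero is the one that deletes both. It equals $(-1)^{k+1}\prod_i(-N_{t_it_{i+1}})=\prod_iN_{t_it_{i+1}}$, and it occupies position $(1,k)$ of the adjugate.
\end{proof}

The next lemma lets us shrink the torus while keeping the lattice.

\begin{lemma}\label{lem:shift}
Let $X\in\RR^{n\times n}$ have positive principal minors $W(T)=\det X_T$, and let $\delta\ge0$. Suppose that $\delta\le W(\{i\})$ for all $i$, and that
\[
n\delta\,W(T\setminus\{i\})\le W(T)\qquad\text{whenever }|T|\ge2\text{ and }i\in T.
\]
Then $X-\delta I$ is a $P_0$-matrix.
\end{lemma}

\begin{proof}
Fix $T$ of size $k\ge1$. By \eqref{eq:expand},
\[
\det(X_T-\delta I)=\sum_{j=0}^k(-1)^ja_j,\qquad a_j=\delta^j\sum_{U\subseteq T,\ |U|=k-j}W(U).
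\]
It suffices to show $a_0\ge a_1\ge\dots\ge a_k\ge0$. For $j\le k-2$, summing over $U\subseteq T$ of size $k-j\ge2$ gives
\[
a_{j+1}\le\delta^{j+1}\sum_U\sum_{i\in U}W(U\setminus\{i\})\le\delta^j\sum_U\frac{|U|}{n}W(U)\le a_j .
\]
Finally, $a_k=\delta^k\le\delta^{k-1}W(\{i\})\le a_{k-1}$ for any $i\in T$.
\end{proof}

\section{Lattices from renewal sequences}

We start from a cube tiling of the torus of integer side $m$ and subtract the all-ones matrix from its matrix. By Lemma~\ref{lem:path}, the hole weights are then the weights of increasing paths in $[n]$. We arrange that a path usually advances by one step, stops with probability of order $1/n$, and makes each longer jump with probability of order $1/n^2$.

The paths are long, which keeps the loss of density small. Adding one point to a path changes its weight by at most a polynomial factor, which lets us apply Lemma~\ref{lem:shift}. The longer jumps also leave room to make the matrix integral.

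\subsection{The construction}

Fix integers $n\ge5$ and $m\ge n^2$. Put $g_0=m$. For $d=1,\dots,n-1$ in turn, choose
\[
\nu_1\in\Bigl[1-\frac4n,\ 1-\frac4n+\frac1m\Bigr),\qquad
\nu_d\in\Bigl[\frac1{n^2},\ \frac1{n^2}+\frac1m\Bigr)\quad(d\ge2),
\]
in such a way that
\begin{equation}\label{eq:renewal}
g_d=\sum_{j=1}^d\nu_jg_{d-j}
\end{equation}
is an integer. This is possible because $\nu_d$ enters \eqref{eq:renewal} with coefficient $m$. We have
\begin{equation}\label{eq:nu}
\nu_d\ge\frac1{n^2}\quad(d\ge1),\qquad \nu_d\le\frac2{n^2}\quad(d\ge2),\qquad\sum_{d=1}^{n-1}\nu_d\le1-\frac2n .
\end{equation}

\begin{definition}
Let $N$ be the strictly upper triangular matrix with $N_{ij}=\nu_{j-i}$ for $i<j$. Let $U$ be the upper triangular matrix with $U_{ij}=g_{j-i}$ for $i\le j$. Define the integer matrix $B=U-J$.
\end{definition}

Equation \eqref{eq:renewal} says that $(I-N)U=mI$. Put
\[
u=(I-N)\one,\qquad v=(I-N)^{\mathsf T}\one,\qquad\sigma=\sum_iu_i .
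\]
Then $u_n=v_1=1$. From \eqref{eq:nu} and $\nu_1\ge1-4/n$ we get
\begin{equation}\label{eq:uv}
u_i,v_i\ge\frac2n\quad\text{for all }i,\qquad u_i\le\frac4n\quad(i<n),\qquad v_i\le\frac4n\quad(i>1).
\end{equation}
In particular $0<\sigma<5$.

\subsection{Proof of Theorem~\ref{th:construction}}

Since $U^{-1}=(I-N)/m$, the formulas for a rank-one update give
\[
\det B=m^n\Bigl(1-\frac\sigma m\Bigr)\ge m^n-5m^{n-1},\qquad
X:=mB^{-1}-I=-N+\frac{uv^{\mathsf T}}{m-\sigma}.
\]
By Lemma~\ref{lem:path}, for $T=\{t_1<\dots<t_k\}$ the principal minors of $X$ are
\[
W(T)=\frac{v_{t_1}\,\nu_{t_2-t_1}\cdots\nu_{t_k-t_{k-1}}\,u_{t_k}}{m-\sigma}>0 .
\]
By \eqref{eq:uv} we have $W(\{i\})\ge4/(n^2m)$. We claim that
\begin{equation}\label{eq:ratio}
W(T\setminus\{i\})\le2n^2\,W(T)\qquad\text{for }|T|\ge2,\ i\in T.
\end{equation}
There are three cases.
\begin{itemize}
\item If $i$ has neighbours $a<i<b$ in $T$, the ratio $W(T\setminus\{i\})/W(T)$ is $\nu_{b-a}/(\nu_{i-a}\nu_{b-i})$. Since $b-a\ge2$, this is at most $2n^2$ by \eqref{eq:nu}.
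\item If $i=t_1$, the ratio is $v_{t_2}/(v_{t_1}\nu_{t_2-t_1})$. Since $t_2>1$, this is at most $2n^2$ by \eqref{eq:nu} and \eqref{eq:uv}.
\item If $i=t_k$, the ratio is $u_{t_{k-1}}/(u_{t_k}\nu_{t_k-t_{k-1}})$. Since $t_{k-1}<n$, the same bound holds.
\end{itemize}

Now write $x=m-\eps$ with $0\le\eps\le1/n^2$, and put $\delta=\eps/x$. Then $\delta\le2/(n^2m)\le W(\{i\})$ for every $i$. Also $n\delta\cdot2n^2\le4n/m\le1$. By \eqref{eq:ratio} and Lemma~\ref{lem:shift}, $X-\delta I$ is a $P_0$-matrix. Hence so is
\[
xB^{-1}-I=\frac xm\,(X-\delta I).
\]
Lemma~\ref{lem:criterion} completes the proof.\qed

\subsection{Proof of Theorem~\ref{th:rate}}

The subgroup of $\TT$ of order $\lfloor x\rfloor$ is $x$-independent, so $x-\Tg(x)\le x-\lfloor x\rfloor<1$. This proves the theorem if $\lfloor x\rfloor$ is a nearest integer to $x$.

Otherwise write $x=m-\eps$ with $m=\lceil x\rceil$ and $\eps=\|x\|$. Put $\eta=\max\{\eps,1/m\}$ and $n=\lfloor\eta^{-1/2}\rfloor$. It suffices to prove $\Tg(x)\ge m-8\sqrt\eta$.

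If $n\le4$, then $8\sqrt\eta>1$ and $\Tg(x)\ge m-1$ is enough. If $n\ge5$, then $m\ge n^2\ge25$ and $\eps\le1/n^2$, so Theorem~\ref{th:construction} applies. Using $(1-z)^{1/n}\ge1-z/(n(1-z))$ for $0\le z<1$, we obtain
\[
\Tg(x)\ge m\Bigl(1-\frac5m\Bigr)^{1/n}\ge m-\frac{5m}{n(m-5)}\ge m-\frac{25}{4n}.
\]
Finally $n\ge\frac56\eta^{-1/2}$, so $25/(4n)\le8\sqrt\eta$.\qed

\section{The reach of the $P_0$ criterion}

\subsection{Proof of Theorem~\ref{th:plateau}}

Let $x=2+\theta$ with $0\le\theta<1/2$. The $1\times1$ matrix $(2)$ shows that $\Tp(x)\ge2$. We prove by induction on $n$ that every $x$-admissible integer $n\times n$ matrix $B$ has $\det B\le2^n$. By Lemma~\ref{lem:closure}(i), its diagonal entries lie in $\{1,2\}$. This settles $n=1$.

Suppose that some $B_{kk}$ equals $1$. The Schur complement at $k$ is then an integer matrix. By Lemma~\ref{lem:closure}(ii) it is $x$-admissible and has the same determinant as $B$. So $\det B\le2^{n-1}$.

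Suppose instead that all diagonal entries equal $2$. Form the directed graph with an arc $i\to j$ whenever $i\ne j$ and $B_{ij}\ne0$. Assume that it has a directed cycle, and let $K$ be the vertex set of a shortest one, of size $k\ge2$. Any further arc inside $K$ would give a shorter cycle. So only two permutations contribute to the hole weights of $B_K$, and
\[
w_{B_K}(T)=\theta^{|T|}2^{\,k-|T|}+(-1)^{|T|}\gamma\qquad(T\subseteq K),
\]
where $\gamma$ is a nonzero integer that does not depend on $T$. Choose $T$ of size $k-1$ or $k$ so that the second term is negative. Then
\[
w_{B_K}(T)\le2\theta^{k-1}-1\le2\theta-1<0,
\]
which contradicts Lemma~\ref{lem:closure}(i). So the graph is acyclic, $B$ is triangular after reordering, and $\det B=2^n$.

For $x=5/2$, the matrix $\left(\begin{smallmatrix}2&-1\\1&2\end{smallmatrix}\right)$ of \cite{BPZ25} has hole weights $5,0,0,5/4$. So $\Tp(5/2)\ge\sqrt5$. Equality follows from \eqref{eq:basic} and $\Theta(C_5)=\sqrt5$ \cite{Lov79}.\qed

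\subsection{Bohman's packings are lattices}

Let $d\ge3$ and $\ell\ge1$ be integers, and put
\[
m=\ell2^d+2^{d-1}+1,\qquad h=\frac{m-1}2,\qquad p=\ell m^{d-1}+hm^{d-2},\qquad q=\frac{2p}m .
\]
Bohman constructed independent sets of size $p$ in $C_m^{\boxtimes d}$ \cite{Boh05}. In \cite[Section~5]{BPZ25} a perturbed matrix $B'$ is proposed as a lattice version. Written out, its entries are
\[
B'_{ij}=\begin{cases}
-2^{\,j-i-1}&\text{if }i<j,\\
h\,2^{\,j-i}&\text{if }j\le i<d\text{ or }i=j=d,\\
\ell\,2^{\,j-1}&\text{if }j<i=d.
\end{cases}
\]
These are integers, because $h=\ell2^{d-1}+2^{d-2}$. The following statement was conjectured there and checked for $d\le10$.

\begin{theorem}
We have $\det B'=p$, the matrix $A'=p(B')^{-1}$ is integral, and $A'-qI$ is a $P_0$-matrix.
\end{theorem}

\begin{proof}
Let $x=m/2=h+1/2$. Let $L$ be the lower triangular $d\times d$ matrix of ones, and put $H_d=xL-J/2$. The entries of $H_d$ are $h$ on and below the diagonal and $-1/2$ above it.

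We have $L^{-1}=I-S$, where $S$ has ones on the subdiagonal. Also $L^{-1}\one=e_1$ and $\one^{\mathsf T}L^{-1}=e_d^{\mathsf T}$. Therefore
\[
\det H_d=hx^{d-1},\qquad xH_d^{-1}-I=-S+\frac1{2h}e_1e_d^{\mathsf T}.
\]
By Lemma~\ref{lem:path}, applied to the transpose, the last matrix is a $P_0$-matrix. So $H_d$ is $x$-admissible, and likewise $H_{d-1}$.

Let $H(\lambda)$ be $H_d$ with the off-diagonal entries of its last row multiplied by $\lambda$. The hole weights of $H(0)$ are those of $H_{d-1}$ multiplied by $h$ or $1/2$. So $H(0)$ is admissible, with determinant $h^2x^{d-2}$. Every hole weight of $H(\lambda)$ is an affine function of $\lambda$. Hence $H(\lambda)$ is admissible for all $\lambda\in[0,1]$.

Take $\lambda=\ell2^{d-1}/h$. Then $B'_{ij}=2^{\,j-i}H(\lambda)_{ij}$. Conjugation by a diagonal matrix preserves hole weights, so $B'$ is $x$-admissible, and
\[
\det B'=\lambda hx^{d-1}+(1-\lambda)h^2x^{d-2}=\ell m^{d-1}+hm^{d-2}=p .
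\]
Thus $A'$ is the adjugate of $B'$, which is integral. Finally $A'-qI=q\,(x(B')^{-1}-I)$ is a $P_0$-matrix by Lemma~\ref{lem:criterion}(i).
\end{proof}

\section{Orbits and Bohr sets}

The inequality $\To(y)\le\Tg(y)$ is immediate. We prove the other two inequalities of Theorem~\ref{th:bohr}. Its last sentence then follows, because the monotone function $\Tg$ is left-continuous at all but countably many points.

\subsection{From Bohr sets to orbits}

This direction is a random coding argument of Gilbert--Varshamov type.

\begin{lemma}
For $y>2$ we have $\beta(y)\le\To(y)$.
\end{lemma}

\begin{proof}
Let $a\in\ZZ^n$ and $V=\Bohr(a,1/y)$. Since $\To(y)\ge2$, we may assume $\mu(V)<1$. Fix $\lambda$ with $\mu(V)<\lambda<1$. The set $V$ is a finite union of arcs. So for all large primes $p$, at most a fraction $\lambda$ of the points $c/p$ lie in $V$.

For large $N$, pick a prime $p$ with $\frac12\lambda^{-N}\le p\le\lambda^{-N}$. Choose $c_1,\dots,c_N\in\ZZ/p\ZZ$ independently and uniformly. For fixed $t\ne0$ in $\ZZ/p\ZZ$, the probability that all $c_jt/p$ lie in $V$ is at most $\lambda^N$. Since $(p-1)\lambda^N<1$, there is a choice for which this happens for no $t\ne0$.

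The vector $(a_ic_j/p)_{i,j}\in\TT^{nN}$ then generates a $y$-independent subgroup of order $p$. Letting $N\to\infty$ gives $\To(y)\ge\lambda^{-1/n}$. Now let $\lambda$ decrease to $\mu(V)$.
\end{proof}

\subsection{From subgroups to Bohr sets}

We replace many copies of a finite subgroup by one connected group, at the cost of a bounded number of extra coordinates. The next lemma supplies those coordinates. The multiplier $L$ in it is needed because, for $y<3$, no multiple of $1/3$ has norm at least $1/y$.

\begin{lemma}\label{lem:small}
Let $y>2$ and $\rho>0$. There are a positive integer $L$ and a finite set $\mathcal C$ of positive integers such that every $t\in\TT$ with $\|ct\|<1/y$ for all $c\in\mathcal C$ satisfies $\|Lt\|<\rho$.
\end{lemma}

\begin{proof}
Choose $r$ so that the open arc $A=(1/y,1-1/y)$ has length greater than $1/r$, and put $L=r!$. If $Lt\ne0$, then $t$ has infinite order or order greater than $r$. So some positive multiple of $t$ lies in $A$. The open sets $\{t:ct\in A\}$ with $c\ge1$ therefore cover the compact set $\{t:\|Lt\|\ge\rho\}$. Take a finite subcover.
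\end{proof}

\begin{lemma}
For $2\le x<y$ we have $\Tg(x)\le\beta(y)$.
\end{lemma}

\begin{proof}
Let $S\le\TT^n$ be $x$-independent, and let $\Lambda\supseteq\ZZ^n$ be its preimage in $\RR^n$. By the Smith normal form, there are a basis $b_1,\dots,b_n$ of $\ZZ^n$ and positive integers $d_i$ such that the vectors $b_i/d_i$ form a basis of $\Lambda$. Define the integer matrix $B$ by $Bb_i=d_ib_i$. Then $\det B=|S|$, and the kernel of $B$ on $\TT^n$ is $S$.

The matrix $B^{-1}$ is diagonalizable with eigenvalues in $(0,1]$. So there is $\kappa\ge1$ with $\|B^{-j}w\|_\infty\le\kappa\|w\|_\infty$ for all $j\ge0$ and $w\in\RR^n$. Put $\rho=(1/x-1/y)/\kappa<1/2$, and take $L$ and $\mathcal C$ from Lemma~\ref{lem:small}.

For $N\ge1$, let $V\subseteq\TT^n$ be the set of $z$ for which every coordinate of each of the points
\[
LB^jz\quad(0\le j<N),\qquad cB^Nz\quad(c\in\mathcal C)
\]
has norm less than $1/y$. This set is defined by $R=n(N+|\mathcal C|)$ nontrivial characters. We claim that $\mu(V)\le|S|^{-N}$.

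Let $z\in V$. By Lemma~\ref{lem:small}, there is $w\in(-\rho,\rho)^n$ with $LB^Nz\equiv w\pmod{\ZZ^n}$. We show by induction that
\[
LB^{N-j}z\equiv B^{-j}w\pmod{\ZZ^n}\qquad(0\le j\le N).
\]
Suppose this holds for some $j<N$. Then the point $s=LB^{N-j-1}z-B^{-j-1}w$ of $\TT^n$ lies in the kernel $S$ of $B$. All its coordinates have norm less than $1/y+\kappa\rho=1/x$. Since $S$ is $x$-independent, $s=0$, which completes the induction.

Taking $j=N$ shows that $Lz$ lies in the image of $B^{-N}(-\rho,\rho)^n$ in $\TT^n$. This image has measure at most $(2\rho)^n|S|^{-N}\le|S|^{-N}$. Multiplication by $L$ preserves Haar measure, so the claim follows.

It remains to pass to the circle. Pull $V$ back along $t\mapsto(t,Mt,\dots,M^{n-1}t)$. The result is a set $\Bohr(a,1/y)$ with $a\in\ZZ^R$. Each nontrivial character of $\TT^n$ is nontrivial on this curve once the integer $M$ is large, so the curves equidistribute as $M\to\infty$. The boundary of $V$ has measure zero, so the measures of these Bohr sets tend to $\mu(V)$. Hence $\beta(y)\ge|S|^{N/R}$. Letting $N\to\infty$ gives $\beta(y)\ge|S|^{1/n}$.
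\end{proof}

\section{Discussion and open problems}

\textbf{General lattices near $2$.} By Theorem~\ref{th:bohr}, $\Tg$ is constant on some interval $[2,2+\eps']$ if and only if the following problem has a positive answer.

\begin{problem}
Is there $\eps>0$ such that $\mu(\Bohr(a,\frac12-\eps))\ge2^{-n}$ for all $n$ and all $a\in\ZZ^n$?
\end{problem}

Together with \cite{BH03}, a positive answer would show that lattices do not attain the Shannon capacity of all fraction graphs. Theorem~\ref{th:plateau} shows that a negative answer cannot come from the $P_0$ criterion.

\textbf{Odd cycles.} Our construction uses the fact that the all-ones matrix is integral. At a half-integer, the same plan would require subtracting $J/2$, and we do not know how to repair the resulting entries in dimension much larger than $\log x$.

\begin{problem}
Is $p/2-\Theta(C_p)=O(p^{-c})$ for some $c>0$? Does $p/2-\Tp(p/2)$ have order $1/\log p$ for odd $p$?
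\end{problem}

\textbf{A fixed integer.} Theorem~\ref{th:rate} gives the bound $8\sqrt\eps$ at $x=m-\eps$ only when $\eps\ge1/x$. We do not know whether $m-\Theta(E_{m-\eps})$ decays like a power of $\eps$ for fixed $m\ge3$.

\end{document}
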